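\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}
\newcommand\B{{\mathbb B}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Fun{{\mathbb F_1}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\cW{{\mathcal W}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\can{{\textup{can}}}
\newcommand\geo{{\textup{geo}}}
\newcommand\lft{{\textup{lft}}}
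\newcommand\fpr{{\textup{fp}}}

\title{Subcanonical models of blue schemes and semiring schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schemes over blueprints and over semirings can be built from prime $k$-ideals or as relative schemes in the sense of To\"en and Vaqui\'e. Lorscheid constructed a functor $\cG$ from the second theory to the first. We prove that, over an arbitrary base, $\cG$ becomes fully faithful on schemes locally of finite type once the morphisms that it sends to isomorphisms are inverted. For finitely presented semiring schemes over any semiring, the result is an equivalence of categories. This fails for schemes of finite type and for schemes locally of finite presentation.

For blue schemes, we determine the exact domain of Lorscheid's partial inverse, viewed as a left adjoint of $\cG$. We also exhibit a monodromy obstruction that is missing from the original comparison theorem.
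\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation}
Blueprints and semirings each carry two scheme theories. \emph{Geometric} schemes are glued from spaces of prime $k$-ideals (\cite{L12}), while \emph{subcanonical} schemes are the relative schemes of To\"en and Vaqui\'e (\cite{TV}). Lorscheid's comparison theorem \cite[Thm.~A]{L17} provides a functor $\cG$ from subcanonical to geometric schemes in both cases. For blueprints, it also provides a partial right inverse $\cF$. This is defined on algebraically presented blue schemes, a class that contains those locally of finite type over a blue field. For semirings, no inverse is given.

Later work has concentrated on the subcanonical side. Following Marty (\cite{Marty}), the papers \cite{L26} and \cite{Zelich} relate it to the spectrum of all prime ideals of a semiring. In \cite{BJL} and \cite{BLMV}, prime $k$-ideals serve to define an auxiliary topological space. Gualdi, Kuhrs, Mayo Garcia and Xarles study both spectra of a semiring in \cite{GKMX}, and they point out that a categorical description of the theory based on $k$-ideals is lacking.

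In this text, we describe geometric schemes as a category of fractions of subcanonical schemes, over an arbitrary base. The shape of the result is that of Raynaud's theorem on formal models of rigid spaces (\cite{Raynaud}).

\subsection*{Setup}
We treat blueprints and semirings in parallel and write $\cG$ for both of the functors $\cG$ and $\cG^+$ of \cite{L17}. Definitions are recalled in section \ref{s:kernel}. A \emph{model} of a geometric scheme $X$ is a subcanonical scheme $Y$ with an isomorphism $\cG(Y)\simeq X$. A morphism $w$ of subcanonical schemes is a \emph{weak equivalence} if $\cG(w)$ is an isomorphism, and $\cW$ is the class of weak equivalences. The superscripts $\lft$ and $\fpr$ stand for ``locally of finite type'' and ``finitely presented''.

\begin{thmA}
Let $R$ be any blueprint or any semiring.
\begin{enumerate}
\item\label{A1} The class $\cW$ admits a calculus of right fractions in $\Sch_R^{\can,\lft}$, and $\cG$ induces a fully faithful functor
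\[
 \Sch_R^{\can,\lft}[\cW^{-1}]\ \longrightarrow\ \Sch_R^{\geo,\lft}.
\]
The same holds with $\fpr$ in place of $\lft$.
\item\label{A2} Every cancellative object of $\Sch_R^{\geo,\lft}$ lies in the essential image.
\item\label{A3} For semiring schemes, the functor
\[
 \Sch_R^{\can,\fpr}[\cW^{-1}]\ \longrightarrow\ \Sch_R^{\geo,\fpr}
\]
is an equivalence of categories.
\item\label{A4} Part \eqref{A3} fails for schemes of finite type over the Boolean semifield $\B$. For a suitable semiring $R$, it fails for schemes locally of finite presentation.
\end{enumerate}
\end{thmA}

The second theorem says when the passage to fractions can be avoided for blue schemes. A model $Y$ of $X$ is \emph{universal} if $\Hom(Y,Z)\to\Hom(X,\cG(Z))$ is bijective for all subcanonical blue schemes $Z$. In this case we write $Y=\cF(X)$. On its domain, $\cF$ is a fully faithful right inverse of $\cG$, by the universal property.

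\begin{thmB}
The following holds for blue schemes.
\begin{enumerate}
\item\label{B1} A model $Y$ of $X$ is universal if and only if for every $y\in Y$, the poset of specializations of $y$ that lie in $X$ is nonempty and connected.
\item\label{B2} Let $X$ be algebraically presented, or locally of finite type over a blue field. Then $X$ has a model if and only if it has a universal model, and this holds if and only if its diagram of stalks is monodromy-free. These conditions are satisfied if $X$ is cancellative.
\item\label{B3} Some finitely presented geometric blue scheme over $\Fun$ has no model.
\item\label{B4} Suppose that $\cG$ has a right inverse, adjoint or not, on a full subcategory that contains the monoidal schemes and an affine scheme $X$. Then $X$ is a finite union of open subschemes that are spectra of local blueprints.
\end{enumerate}
\end{thmB}

\subsection*{Outline of the proof}
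We regard $\cG(Y)$ as a subspace of $Y$ (section \ref{s:kernel}). Our task is then to spread data from this subspace to a neighbourhood and to glue the results (section \ref{s:gluing}). A morphism is spread out by means of the equations of its graph (section \ref{s:fractions}). To construct a model, one spreads out the transition maps of an atlas and has to rule out monodromy. This is easy for cancellative schemes (section \ref{s:cancellative}). For semirings, it follows from a compactness argument and an interpolation property of prime $k$-ideals, Lemma \ref{l:interpolation} (section \ref{s:semirings}). Theorem B is proved in section \ref{s:universal}.

\subsection*{Remarks and examples}
Our results correct two assertions of \cite[Thm.~A]{L17}. First, neither $\cG$ nor $\cG^+$ is essentially surjective (Examples \ref{e:finite-type} and \ref{e:monodromy}). Second, $\cF$ is not defined on all algebraically presented blue schemes, because the diagram $\spec\Gamma\mathcal U$ of \cite[section 13]{L17} need not be monodromy-free. When it is, its colimit is our $\cF(X)$.

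In section \ref{s:concluding}, we give a geometric scheme that has no nonconstant morphism to any subcanonical scheme, and we say what remains open.

\section{The kernel space of a subcanonical scheme}\label{s:kernel}

An \emph{algebra} is a blueprint in the blue setting and a commutative semiring in the semiring setting. Recall that a blueprint $B$ is a multiplicative subset of a semiring $B^+$ that contains $0$ and $1$ and generates $B^+$. A \emph{relation} in $B$ is an equality $\sum a_i=\sum b_j$ in $B^+$ with $a_i,b_j\in B$. For a semiring, $B^+=B$.

A \emph{prime} of $B$ is a subset $\fp$ with $0\in\fp$ and $B\fp=\fp$ whose complement is a submonoid. In the semiring setting, we also require $\fp+\fp\subset\fp$. A \emph{$k$-ideal} is a subset $I$ with $0\in I$ and $BI=I$ such that $c+\sum a_i=\sum b_j$ with $a_i,b_j\in I$ implies $c\in I$. A blueprint is \emph{local} if its non-units form a $k$-ideal.

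A \emph{space} is a topological space with a sheaf of algebras such that the non-units of every stalk form a prime. Morphisms of spaces send non-units to non-units on stalks. We write $y\leq x$ if $y$ is a generization of $x$.

The space $\spec B$ consists of all primes of $B$. It has a basis of open sets $V_h=\{\fp\mid h\notin\fp\}$, with $\cO(V_h)=B[h^{-1}]$. The space $\Spec B$ is the subspace of prime $k$-ideals, with the inverse image sheaf, and we put $U_h=V_h\cap\Spec B$. Geometric schemes are the spaces that are locally of the form $\Spec B$. By \cite[sections 9 and 10]{L17}, subcanonical schemes are the spaces that are locally of the form $\spec B$; for semirings see also \cite{Marty} and \cite{L26}. We take this as the definition and use the following standard facts.

\begin{itemize}
\item[(P1)] For every space $T$, we have $\Hom(T,\spec B)=\Hom(B,\cO_T(T))$. Hence subcanonical schemes have fibre products, and these are also fibre products of spaces.
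\item[(P2)] Surjections and localizations of algebras induce monomorphisms of spaces. For a point $y$ of a subcanonical scheme $Y$, the map $\spec\cO_{Y,y}\to Y$ is a monomorphism whose image is the set of generizations of $y$.
\item[(P3)] Both $\spec B$ and $\Spec B$ are closed in $\{0,1\}^B$, and so they are compact in the induced \emph{patch topology} (cf.\ \cite{Hochster}). In particular, $V_h$ and $U_h$ are quasi-compact. If the intersection of a filtered family of quasi-compact open subsets of $\spec B$ lies in an open set $E$, then so does some member of the family.
\end{itemize}

\begin{lemma}\label{l:krull}
A $k$-ideal that is disjoint from a submonoid $S$ of $B$ lies in a prime $k$-ideal that is disjoint from $S$.
\end{lemma}

\begin{proof}
This is the usual argument. Enlarge the given $k$-ideal to a $k$-ideal $I$ that is maximal among those disjoint from $S$. Each $(I:a)=\{c\mid ac\in I\}$ is a $k$-ideal containing $I$. By maximality, $(I:s)=I$ for $s\in S$. Thus if $a\notin I$, then $(I:a)$ is disjoint from $S$ and equals $I$. So $I$ is prime.
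\end{proof}

For a subcanonical scheme $Y$, let $\cG(Y)$ be the subspace of all $y$ for which the non-units of $\cO_{Y,y}$ form a $k$-ideal, with the inverse image sheaf. Its analogue for band schemes is the \emph{kernel space} of \cite{BJL}. Clearing denominators shows that $\fp$ is a $k$-ideal if and only if $\fp B_\fp$ is one, so $\cG(\spec B)=\Spec B$. The construction commutes with gluing along open subschemes, and therefore it is the functor of \cite{L17}. Since preimages of $k$-ideals are $k$-ideals, we have
\[
 \Hom(X,Y)=\Hom(X,\cG(Y))
\]
for every geometric scheme $X$. We regard $X$ as a subspace of each of its models.

Fix an algebra $R$. An $R$-algebra is \emph{of finite type} if it is a surjective image of a free $R$-algebra on finitely many generators. In the blue setting, the free algebra consists of monomials. It is \emph{finitely presented} if it can be defined by finitely many generators and relations. An $R$-scheme of either kind is \emph{locally of finite type}, or \emph{locally of finite presentation}, if it is covered by spectra of such algebras. We omit the word ``locally'' if it is also quasi-compact and quasi-separated. In sections \ref{s:gluing}--\ref{s:semirings}, all morphisms are over $R$.

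\section{Spreading out and gluing}\label{s:gluing}

This section contains two tools. The first is the limit argument of \cite[\S8]{EGA}. The second is a form of the gluing of monodromy-free diagrams in \cite{L17}.

Two morphisms \emph{agree at} a point if they map it to the same point and induce the same map of stalks. We will also use the following observation.

\begin{itemize}
\item[$(\dagger)$] Let $f$ map an open subset of $Y$ to $Z$, and let $g$ map an open subset of $Z$ to $Y$. If $gf$ and $fg$ are the identity on open sets $E$ and $E'$, respectively, then $f$ restricts to an isomorphism $E\cap f^{-1}(E')\to E'\cap g^{-1}(E)$.
\end{itemize}

\begin{lemma}\label{l:spread}
Let $Y$ and $Z$ be subcanonical $R$-schemes.
\begin{enumerate}
\item If $Z$ is locally of finite type, then two morphisms from a space to $Z$ that agree at a point are equal on a neighbourhood of it.
\item If $Z$ is locally of finite presentation, then every local morphism $\cO_{Z,z}\to\cO_{Y,y}$ is induced by a morphism from a neighbourhood of $y$ to $Z$.
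\item If $Y$ and $Z$ are locally of finite presentation, then every isomorphism $\cO_{Z,z}\to\cO_{Y,y}$ is induced by an isomorphism of neighbourhoods.
\end{enumerate}
\end{lemma}

\begin{proof}
We can assume that $Z=\spec C$ with $C$ of finite type or finitely presented, and use (P1). In (1), the two images of each of the finitely many generators have the same germ, so they are equal nearby. In (2), lift the images of the generators to a neighbourhood of $y$, and shrink it until the finitely many relations hold. For (3), apply (2) in both directions, and then (1) and $(\dagger)$.
\end{proof}

Let $(V_i)$ be a family of affine subcanonical schemes. A \emph{transition} is an isomorphism from an open subset of some $V_i$ to an open subset of some $V_j$. Let $\Phi$ be a set of transitions that is closed under inverses. A \emph{chain} of length $m$ is a composition of $m$ members of $\Phi$, on the open set where it is defined. It is \emph{closed} if it begins and ends in the same $V_i$.

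\begin{lemma}\label{l:glue}
Assume that every closed chain is the identity on its domain. Then gluing the $V_i$ along $\Phi$ yields a subcanonical scheme $Y$ in which the $V_i$ are open, and $\cG(Y)$ is obtained by gluing the $\cG(V_i)$ along the restricted transitions.

If there are only $n$ schemes $V_i$, then it suffices to check the assumption for chains of length at most $n$. If, in addition, $\Phi$ is finite and its members have quasi-compact domains, then $Y$ is quasi-compact and quasi-separated.
\end{lemma}

\begin{proof}
By assumption, two chains from $V_i$ to $V_j$ coincide where both are defined. So these chains combine to an isomorphism $V_{ij}\to V_{ji}$, where $V_{ij}$ is the union of their domains. These isomorphisms satisfy the cocycle condition, which proves the first claim.

With $n$ schemes, a chain of length at least $n$ contains a closed subchain of length between $1$ and $n$. If that subchain is the identity, then deleting it gives a shorter chain that extends the given one. The second claim follows by induction. It also follows that $V_{ij}$ is the union of the domains of the chains of length less than $n$. Under the last hypothesis, these are finitely many quasi-compact sets.
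\end{proof}

\begin{cor}\label{c:qcqs}
Let $Z$ be locally of finite presentation, and let $\cG(Z)$ be quasi-compact and quasi-separated. Then there is a weak equivalence $Z'\to Z$ with $Z'$ finitely presented.
\end{cor}

\begin{proof}
Cover $\cG(Z)$ by finitely many open subsets $V_i$ of $Z$ that are spectra of finitely presented algebras. The quasi-compact set $\cG(V_i\cap V_j)$ lies in a quasi-compact open subset $N_{ij}=N_{ji}$ of $V_i\cap V_j$. Glue the $V_i$ along the $N_{ij}$.
\end{proof}

\section{Morphisms of geometric schemes as fractions}\label{s:fractions}

In this section, we prove part \eqref{A1} of Theorem A.

\begin{thm}\label{t:fractions}
Let $Y$ and $Y'$ be subcanonical $R$-schemes with $Y'$ locally of finite type.
\begin{enumerate}
\item Every morphism $f:\cG(Y)\to\cG(Y')$ equals $\cG(f')\circ\cG(w)^{-1}$ for a weak equivalence $w:Z\to Y$ and a morphism $f':Z\to Y'$.
\item If $f_1,f_2:Y\to Y'$ satisfy $\cG(f_1)=\cG(f_2)$, then $f_1w=f_2w$ for a weak equivalence $w:Z\to Y$.
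\end{enumerate}
If $Y$ and $Y'$ are both locally of finite type, or both finitely presented, then $Z$ can be chosen with the same property.
\end{thm}

\begin{proof}
In (2), Lemma \ref{l:spread} allows us to take for $Z$ an open neighbourhood of $\cG(Y)$. It can be chosen quasi-compact if $Y$ is quasi-compact.

For (1), put $X=\cG(Y)$ and $P=Y\times_RY'$, and let $\gamma:X\to P$ be the graph of $f$. Since $\cO_X$ is the restriction of $\cO_Y$, we can cover $X$ by open subschemes $\spec B_i$ of $Y$ with the following property. The morphism $f$ maps $U_i=\Spec B_i$ into an open subscheme $\spec C_i$ of $Y'$, where $C_i$ has finitely many generators $c_{il}$, and the pullback of $c_{il}$ to $U_i$ is the restriction of some $b_{il}\in B_i$. Define
\[
 D_i=(B_i\otimes_RC_i)/\langle c_{il}=b_{il}\rangle\qquad\text{and}\qquad Z_i=\spec D_i.
\]
The morphism $Z_i\to P$ is a monomorphism by (P2), and $\gamma|_{U_i}$ lifts to $s_i:U_i\to\cG(Z_i)$ by (P1). Since $B_i\to D_i$ is surjective, $\cG(Z_i)\to U_i$ is a monomorphism. It has the section $s_i$, so $s_i$ is an isomorphism.

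Let $\Phi$ consist of all isomorphisms over $P$ between open subsets of the $Z_i$. Closed chains are identities because the $Z_i\to P$ are monomorphisms. By Lemma \ref{l:glue}, the $Z_i$ glue to a scheme $Z$ over $P$. Let $w$ and $f'$ be its two projections.

Consider $x\in U_i\cap U_j$. Choose an affine neighbourhood $\spec A$ of $\gamma(x)$ that lies in both $\spec B_i\otimes_R C_i$ and $\spec B_j\otimes_R C_j$. Its preimages in $Z_i$ and $Z_j$ are spectra of finitely presented $A$-algebras. Their stalks at $s_i(x)$ and $s_j(x)$ are both isomorphic to $\cO_{X,x}$ over $A$. Lemma \ref{l:spread}(3), applied over the base $A$, yields a member of $\Phi$ that sends $s_i(x)$ to $s_j(x)$. Thus $\cG(w):\cG(Z)\to X$ is bijective. It is an isomorphism on each $\cG(Z_i)$, so $w$ is a weak equivalence. By construction, $\cG(f')=f\circ\cG(w)$.

If $B_i$ is of finite type, then so is $D_i$. If $B_i$ and $C_i$ are finitely presented, then so is $D_i$. Together with Corollary \ref{c:qcqs}, this proves the last claim.
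\end{proof}

\begin{proof}[Proof of Theorem A\eqref{A1}]
The class $\cW$ contains the identities and is closed under composition. Let $f:Y\to Y'$ be a morphism and $w:Y''\to Y'$ a weak equivalence. By Theorem \ref{t:fractions}(1), we have $\cG(w)^{-1}\cG(f)=\cG(f')\cG(w')^{-1}$ with $w'\in\cW$. By Theorem \ref{t:fractions}(2), we have $wf'w''=fw'w''$ for some $w''\in\cW$. Next, if $wf_1=wf_2$ with $w\in\cW$, then $\cG(f_1)=\cG(f_2)$, so a weak equivalence equalizes $f_1$ and $f_2$.

These are the axioms of a calculus of right fractions (\cite[I.2]{GZ}). Hence every morphism of the localization is a fraction $fw^{-1}$, and two parallel morphisms have a common denominator. The two parts of Theorem \ref{t:fractions} now say that the induced functor is full and faithful.
\end{proof}

\section{Cancellative schemes}\label{s:cancellative}

In this section, we prove part \eqref{A2} of Theorem A. An algebra $B$ is \emph{cancellative} if the addition of $B^+$ is. This property passes to localizations, and it holds for monoids, rings and their subalgebras. A geometric scheme is cancellative if it is covered by spectra of cancellative algebras.

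\begin{lemma}\label{l:cancellative}
Let $B$ be cancellative.
\begin{enumerate}
\item A relation that holds in $B_\fp$ for all $\fp\in\Spec B$ holds in $B$.
\item If $N\subset\spec B$ is open, then two morphisms $N\to\spec C$ that coincide on $\cG(N)$ are equal.
\item If $W\subset\Spec B$ is open and $C$ is of finite type, then every morphism $W\to\spec C$ extends to an open subset $N\subset\spec B$ with $\cG(N)=W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha,\beta\in B^+$, the set $I=\{t\in B\mid t\alpha=t\beta\}$ is a $k$-ideal. Indeed, $c+\sum a_i=\sum b_j$ with $a_i,b_j\in I$ gives $c\alpha+\sum a_i\alpha=c\beta+\sum a_i\alpha$. If $\alpha=\beta$ holds in every $B_\fp$, then no prime $k$-ideal contains $I$, and $1\in I$ by Lemma \ref{l:krull}. This proves (1). Applying (1) to the algebras $B[h^{-1}]$ gives (2).

For (3), cover $W$ by sets $U_h$ on which the pullbacks of the generators of $C$ come from $B[h^{-1}]$. By (1), these lifts satisfy all relations of $C$. The resulting morphisms $V_h\to\spec C$ glue by (2).
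\end{proof}

\begin{proof}[Proof of Theorem A\eqref{A2}]
Cover $X$ by open subschemes $U_i=\Spec B_i$ with $B_i$ of finite type. Impose on $B_i$ all relations that hold in every stalk of $U_i$. This changes neither the prime $k$-ideals nor the localizations at them. Since the stalks are cancellative, we can thus assume that $B_i$ is cancellative.

By Lemma \ref{l:cancellative}(3), the inclusion $U_i\cap U_j\to\spec B_j$ extends to a morphism $\varphi_{ij}$ on an open subset $N_{ij}\subset\spec B_i$ with $\cG(N_{ij})=U_i\cap U_j$. By Lemma \ref{l:cancellative}(2), every closed composition of these morphisms is the identity on its domain. By $(\dagger)$, they restrict to mutually inverse transitions. Lemma \ref{l:glue} yields a model that is locally of finite type.
\end{proof}

\section{Semiring schemes}\label{s:semirings}

In this section, all algebras are semirings. We prove parts \eqref{A3} and \eqref{A4} of Theorem A. The following property takes the place of cancellation.

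\begin{lemma}\label{l:interpolation}
Let $\fp$ be a prime ideal of a semiring $B$, and let $x$ and $y$ be prime $k$-ideals that contain $\fp$. Then there is a prime $k$-ideal $z$ with $\fp\subset z\subset x\cap y$.
\end{lemma}

\begin{proof}
The $k$-ideal generated by $\fp$ is $\{a\mid a+s=t\text{ for some }s,t\in\fp\}$. By Lemma \ref{l:krull}, it suffices to show that it is disjoint from the submonoid $(B-x)(B-y)$. Assume that $gh+s=t$ with $g\notin x$, $h\notin y$ and $s,t\in\fp$. Then $g^2h^2+2st=(gh+s)^2+s^2=t^2+s^2$, and therefore
\[
 (g^2+s)(h^2+2t)\ =\ s^2+t^2+2g^2t+h^2s\ \in\ \fp.
\]
So $g^2+s\in x$ or $h^2+2t\in y$. Since $x$ and $y$ are $k$-ideals that contain $s$ and $t$, we obtain $g^2\in x$ or $h^2\in y$, a contradiction.
\end{proof}

For an open subset $W$ of $\Spec B$, let $\widehat W$ be the set of all generizations in $\spec B$ of points of $W$. Every open neighbourhood of $W$ in $\spec B$ contains $\widehat W$. If $W$ is quasi-compact, then $\widehat W$ is the intersection of the quasi-compact open neighbourhoods of $W$. Indeed, if $\fp\notin\widehat W$, then the sets $V_h$ with $h\in\fp$ cover $W$, and finitely many suffice. Since open sets are stable under generization, Lemma \ref{l:interpolation} gives
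\begin{equation}\label{eq:hull}
 \widehat{W_1}\cap\widehat{W_2}\ =\ \widehat{W_1\cap W_2}.
\end{equation}

\begin{prop}\label{p:extension}
Let $W\subset\Spec B$ be quasi-compact and open, and let $Z$ be a subcanonical scheme that is locally of finite presentation. Then every morphism $f:W\to Z$ extends to an open neighbourhood of $W$ in $\spec B$.
\end{prop}

\begin{proof}
By Lemma \ref{l:spread}, there are finitely many quasi-compact open sets $N_a\subset\spec B$ and morphisms $f_a:N_a\to Z$ such that $W$ is the union of the sets $W_a=\cG(N_a)$ and $f_a$ restricts to $f$ on $W_a$. The set $E_{ab}$ of points at which $f_a$ and $f_b$ agree is open and contains $W_a\cap W_b$. By \eqref{eq:hull}, it contains $\widehat{W_a}\cap\widehat{W_b}$. By (P3), we can shrink the $N_a$ to neighbourhoods of the $W_a$ such that $N_a\cap N_b\subset E_{ab}$ for all $a$ and $b$. Then the $f_a$ glue.
\end{proof}

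\begin{thm}\label{t:semiring}
Every finitely presented geometric semiring scheme $X$ over a semiring $R$ has a finitely presented model.
\end{thm}

\begin{proof}
Cover $X$ by $U_i=\Spec B_i$ for $i=1,\dotsc,n$, with $B_i$ finitely presented, and put $V_i=\spec B_i$. The sets $U_i\cap U_j$ are quasi-compact. By Proposition \ref{p:extension}, Lemma \ref{l:spread}(1) and $(\dagger)$, the identity of $U_i\cap U_j$ extends for $i\neq j$ to mutually inverse transitions $\varphi_{ij}:N_{ij}\to N_{ji}$ and $\varphi_{ji}$. Here we can take $N_{ij}\subset V_i$ quasi-compact with $\cG(N_{ij})=U_i\cap U_j$. We are free to replace $N_{ij}$ by a smaller quasi-compact open neighbourhood of $U_i\cap U_j$, and $N_{ji}$ by its image.

Fix a closed chain $\psi$ that passes through the indices $i_0,i_1,\dotsc,i_m=i_0$, and put $W_a=U_{i_0}\cap\dotsb\cap U_{i_a}$. The chain agrees with the identity at every point of $W_m$. By Lemma \ref{l:spread}(1), it is the identity on an open subset $E$ of $V_{i_0}$ that contains $\widehat{W_m}$.

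As the $N_{ij}$ shrink, the domains of $\psi$ form a filtered family of quasi-compact open sets. Let $p_0$ lie in all of them, and let $p_a\in V_{i_a}$ be its successive images. For $a<m$, the point $p_a$ lies in every quasi-compact open neighbourhood of $U_{i_a}\cap U_{i_{a+1}}$, so it is a generization of a point of this set. In particular, $p_0\in\widehat{W_0}$. If $p_a\in\widehat{W_a}$, then \eqref{eq:hull} gives $p_a\in\widehat{W_{a+1}}$ in $V_{i_a}$. Since transitions preserve generizations, $p_{a+1}\in\widehat{W_{a+1}}$ in $V_{i_{a+1}}$. By induction, $p_m\in\widehat{W_m}$. Applying the inverse transitions, we find that $p_0\in\widehat{W_m}\subset E$.

By (P3), the domain of $\psi$ lies in $E$ once the $N_{ij}$ are small enough. We can achieve this simultaneously for the finitely many closed chains of length at most $n$. Lemma \ref{l:glue} then yields a finitely presented model of $X$.
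\end{proof}

Together with part \eqref{A1}, this proves part \eqref{A3} of Theorem A. The next two examples prove part \eqref{A4}. Recall that $\B=\{0,1\}$ with $1+1=1$. In a $\B$-algebra, a $k$-ideal that contains a sum contains each summand. Given weights for the monomials, we write $\ini(f)$ for the sum of the terms of least weight of a nonzero polynomial $f$ over $\B$. This operation is multiplicative.

\begin{ex}\label{e:finite-type}
We construct a geometric $\B$-scheme of finite type that has no model at all.

Let $A=\B[x,y]$, let $K$ be its localization at all nonzero elements, and let $A'$ be the image of $A$ in $K$. Polynomials with the same image in $K$ have the same lowest total degree. So the constant term $A\to\B$ factors through $A'$. Let $\fm\subset A$ and $\fm'\subset A'$ be the kernels. In both $\Spec A$ and $\Spec A'$, the open set $U_{xy}$ is the single point $\eta=\{0\}$, with stalk $K$. Let $X$ be obtained by gluing the two spectra along $\eta$.

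Assume that $Y$ is a model of $X$. Choose an affine neighbourhood $\spec C$ of $\fm'$ on which $x,y\in A'_{\fm'}$ lift to $x',y'\in C$. It contains $\eta$. Hence $\spec A_\fm\to Y$ induces a morphism $\alpha:C\to A_\fm[e^{-1}]$ for some nonzero $e\in A$, compatibly with the maps to $K$. After replacing $e$ by a nonzero multiple, we have $\alpha(x')=x$ and $\alpha(y')=y$.

Give $x$ the weight $1$ and $y$ a weight $n$ that is so large that the terms of $e$ have distinct weights. The polynomials
\[
 p=x^{2n}+y^2\qquad\text{and}\qquad q=x^{2n}+x^ny+y^2
\]
satisfy $(x^n+y)p=(x^n+y)q$, so they are equal in $A'$. Therefore $s\,p(x',y')=s\,q(x',y')$ for some $s\in C$ that is invertible at $\fm'$. Write $\alpha(s)=a/(de^r)$ with $a\in A$ and $d\in A-\fm$. Then
\begin{equation}\label{eq:pq}
 d'e^{r'}ap=d'e^{r'}aq
\end{equation}
in $A$ for some $d'\notin\fm$ and $r'\geq0$. The image of $s$ in $K$ is $d_1/d_2$ with $d_1,d_2\in A-\fm$. So $zad_2=zd_1de^r$ for some nonzero $z\in A$.

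Let $\ell(f)$ be the difference between the largest and the smallest exponent of $y$ in $\ini(f)$. This function is additive on products, and it vanishes on $e$ and on $A-\fm$. Thus $\ell(a)=0$, which means that $\ini(a)$ is a monomial. Taking initial forms in \eqref{eq:pq} and cancelling a monomial gives $p=q$ in $A$, a contradiction.
\end{ex}

\begin{ex}\label{e:lfp}
We construct a quasi-compact geometric semiring scheme that is locally of finite presentation and has no model that is locally of finite type.

Let $M$ be the additive monoid of pairs $(q,d)\in\Z[T]\times\Z$ with $q\geq|d|$ on $[0,1]$. Let $R=\B[M]$ be its monoid semiring, and consider the monomials
\[
 a=(1,1),\quad a'=(1,-1),\quad g=(T,0),\quad h_n=((nT-1)^2,0)\quad(n\geq1).
\]
Let $B=R[u,v]/\langle(a+a')u=(a+a')v\rangle$, and let $\sigma$ be the automorphism that exchanges $u$ and $v$. Since $T+(nT-1)^2$ is positive on $[0,1]$, the monomial $a$ divides a power of $gh_n$. So $a+a'$ is invertible on $U_g\cap U_{h_n}$, and $\sigma$ is the identity there. Let $X$ be obtained by gluing two copies of $\Spec B$ along $U_g\cup\bigcup_nU_{h_n}$, by the identity on $U_g$ and by $\sigma$ on the $U_{h_n}$.

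For $\tau\in[0,1]$, give the monomial $(q,d)u^iv^j$ the \emph{$\tau$-weight} $q(\tau)+i+j$ and the \emph{degree} $d$. Monomials of $\tau$-weight $0$ have degree $0$. Let $x_\tau$ be the kernel of the morphism $B\to\B$ that sends exactly these monomials to $1$. Then $x_0\in U_g$ and $x_{1/n}\in U_{h_n}$. Every $x_\tau$ lies in the kernel $\fm$ of the constant term $B\to\B$.

Assume that $Y$ is a model of $X$ that is locally of finite type. The two copies of $\fm$ give monomorphisms $j_1,j_2:\spec B_\fm\to Y$. They agree at $x_0$, so by Lemma \ref{l:spread}(1) they coincide on $\spec B_\fm[e^{-1}]$ for some $e\in B-x_0$. On $\spec B_{x_{1/n}}$, we have $j_1=j_2\sigma$. It follows that $u=v$ in $B_{x_{1/n}}[e^{-1}]$. Thus for every $n$ there are $s\notin x_{1/n}$ and $r\geq0$ with
\begin{equation}\label{eq:uv}
 se^ru=se^rv\quad\text{in }B.
\end{equation}

Call a nonzero $F\in R[u,v]$ \emph{pure} if its terms of least $1/n$-weight all have the same degree. The congruence that defines $B$ is generated, as an equivalence relation, by the moves $P+c(a+a')u\leftrightarrow P+c(a+a')v$ with a monomial $c$. The two terms that are exchanged have equal weight and different degrees, so in a pure polynomial they are not of least weight. Hence the initial form of a pure polynomial is an invariant of its class in $B$.

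Represent $e$ and $s$ by polynomials. Then $s$ is pure, since its least weight is $0$. For large $n$, the terms of $e$ of least $1/n$-weight have $0$-weight $0$ by continuity, so $e$ is pure as well. Now \eqref{eq:uv} gives $\ini(se^r)u=\ini(se^r)v$ in $R[u,v]$, a contradiction.
\end{ex}

\section{Universal models of blue schemes}\label{s:universal}

In this section, all algebras are blueprints, and we prove Theorem B. The non-units of a nonzero blueprint form a prime. So every nonempty affine open subset $V$ of a subcanonical blue scheme $Y$ has a largest point $v$, and $V=\spec\cO_{Y,v}$. For a model $Y$ of $X$ and $y\in Y$, let $X_y$ be the poset $\{x\in X\mid y\leq x\}$. By section \ref{s:kernel}, $Y$ is universal if and only if every morphism from $X$ to a subcanonical blue scheme extends uniquely to $Y$.

\begin{thm}\label{t:universal}
A model $Y$ of $X$ is universal if and only if every $X_y$ is nonempty and connected.
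\end{thm}

\begin{proof}
Assume the condition and let $f:X\to Z$ be a morphism. For $x\in X$, its stalk map defines $f_x:\spec\cO_{Y,x}\to Z$, and $f_x$ restricts to $f_{x'}$ if $x'\leq x$. For an affine open subset $V=\spec\cO_{Y,v}$, let $f_V$ be the restriction of $f_x$ for some $x\in X_v$. It does not depend on $x$, since $X_v$ is connected. If $V'\subset V$ has largest point $v'$, then $X_v\subset X_{v'}$, so the $f_V$ glue to an extension of $f$. Every extension restricts to the $f_x$, which proves uniqueness.

Conversely, let $Y$ be universal. Fix $y\in Y$, and let $Y_0$ be the complement of the closure of $y$. If $X_y$ is empty, then $X\to Y_0$ extends to a morphism $Y\to Y_0$. By uniqueness, its composition with $Y_0\to Y$ is the identity, which is absurd. So all $X_y$ are nonempty.

Assume that $X_y=A_1\sqcup A_2$, where the $A_i$ are nonempty and no point of $A_1$ is comparable to a point of $A_2$. Let $Y_i$ be the union of $Y_0$ with the set of generizations of points of $A_i$. This set is open. Indeed, if $\spec\cO_{Y,v}$ is an affine neighbourhood of $x\in A_i$, then any $x'\in X_v$ lies in $A_i$, and the neighbourhood consists of generizations of $x'$. Moreover, $\cG(Y_i)=(X-X_y)\cup A_i$. Hence gluing $Y_1$ and $Y_2$ along $Y_0$ gives a model $Z$ of $X$. By universality, $Z\to Y$ has a section $s$ that is the identity on $X$. The point $s(y)$ is a generization of points of both $A_1$ and $A_2$. So it lies in the intersection of $Y_1$ and $Y_2$ in $Z$, which is $Y_0$. This is a contradiction.
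\end{proof}

This proves part \eqref{B1} of Theorem B. In particular, $\cF(\Spec B)=\spec B$ for every local blueprint $B$. No algebraic basis in the sense of \cite[section 12]{L17} is needed for this.

\begin{df}
Let $X$ be a geometric blue scheme. A sequence $x_0,x_1,\dotsc,x_m=x_0$ in which consecutive points are comparable defines a zigzag of morphisms between the schemes $\spec\cO_{X,x_a}$. The \emph{diagram of stalks of $X$ is monodromy-free} if for every such sequence, the first and the last projection from the limit of the zigzag to $\spec\cO_{X,x_0}$ are equal.

We say that $X$ is \emph{presented by stalks} if it is obtained by gluing open subschemes of the form $\Spec\cO_{X,x}$ along inclusions $\Spec\cO_{X,x'}\subset\Spec\cO_{X,x}$ for which $\cO_{X,x'}$ is the localization of $\cO_{X,x}$ at one element.
\end{df}

Algebraically presented blue schemes are presented by stalks, by their definition. So are blue schemes that are locally of finite type over a blue field. Indeed, if $B$ is of finite type over a blue field, then $B_\fp$ is obtained by inverting the product of the generators that are not in $\fp$, so one can use all stalks. The following theorem therefore contains part \eqref{B2} of Theorem B.

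\begin{thm}\label{t:monodromy}
For a blue scheme $X$ that is presented by stalks, the following are equivalent.
\begin{enumerate}
\item $X$ has a model.
\item The diagram of stalks of $X$ is monodromy-free.
\item $X$ has a universal model.
\end{enumerate}
These conditions hold if $X$ is cancellative.
\end{thm}

\begin{proof}
Clearly (3) implies (1). If $Y$ is a model, then the morphisms $\spec\cO_{X,x}\to Y$ commute with the arrows of every zigzag, and they are monomorphisms by (P2). So (1) implies (2).

Assume (2). The inclusions of the presentation define transitions between the schemes $\spec\cO_{X,x}$. The domain of a closed chain is the limit of the corresponding zigzag, so the chain is the identity. If $X$ is cancellative, the same follows from Lemma \ref{l:cancellative}(2). In either case, Lemma \ref{l:glue} yields a model $Y$. For every subcanonical blue scheme $Z$, we have
\[
 \Hom(Y,Z)=\lim\Hom(\spec\cO_{X,x},Z)=\lim\Hom(\Spec\cO_{X,x},Z)=\Hom(X,Z),
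\]
where the limits are taken over the presentation. Thus $Y$ is universal.
\end{proof}

If $X$ is locally of finite type over a blue field, then so is the model just constructed. Hence, over a blue field, the essential image in Theorem A\eqref{A1} consists precisely of the schemes whose diagram of stalks is monodromy-free. This condition is not automatic, as claimed in part \eqref{B3} of Theorem B.

\begin{ex}\label{e:monodromy}
Let $B$ be the finite blueprint that is generated over $\Fun$ by multiplicative idempotents $g,h,t,u,v$, subject to
\[
 gh+t=t\qquad\text{and}\qquad tu=tv.
\]
There are morphisms $B\to\B$ that send all generators to $0$, or all except $g$, or all except $h$. Their kernels show that $B$, $B[g^{-1}]$ and $B[h^{-1}]$ are local. Let $\sigma$ exchange $u$ and $v$. A $k$-ideal that contains $t$ contains $gh$. So $t$ is invertible on $U_{gh}$, and $\sigma$ is the identity there. Let $X$ be obtained by gluing two copies of $\Spec B$ along $U_g\cup U_h$, by $\sigma$ on $U_g$ and by the identity on $U_h$. Then $X$ is finitely presented over $\Fun$. All of its blueprints of sections are finite, so it is also locally of finite type in the sense of \cite{L17}.

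Let $b$ and $c$ be the closed points of the two copies, and let $x$ and $y$ be the closed points of $U_g$ and $U_h$. The limit of the zigzag $b,x,c,y,b$ is $\spec B[(gh)^{-1}]$, and its two projections to $\spec B$ differ by $\sigma$. Consider the semiring $\{0<1<\infty\}$ with the maximum as addition and with $\infty\cdot\infty=\infty$. The morphism given by $g,h,u\mapsto1$ and $t,v\mapsto\infty$ shows that $u\neq v$ in $B[(gh)^{-1}]$. So the two projections are distinct, and $X$ has no model.
\end{ex}

\begin{proof}[Proof of Theorem B\eqref{B4}]
Let $\cF'$ be the right inverse and $X=\Spec B$. Let $V$ be a nonempty affine open subset of $\cF'(X)$, and put $U=\cG(V)\subset X$. Since $V$ has a largest point, every morphism maps $V$ into an affine open subset of its target. By functoriality, every morphism from $X$ to a monoidal scheme maps $U$ into an affine open subscheme.

We claim that the union of the primes in $U$ lies in a prime $k$-ideal. If not, there are $h_1,\dotsc,h_n$ in this union such that the $U_{h_i}$ cover $X$. They define a morphism $X\to\mathbb A^n_\Fun-\{0\}$, which maps $U$ into an affine open subscheme $U'$. The blueprint $A=\cO(U')$ is a monoid, and the identity of $U'$ factors through $\Spec A$ by (P1). Since $\Spec A$ has a largest point, so does $U'$. Hence some coordinate is invertible on $U'$, and some $h_i$ is invertible on $U$. This contradicts the choice of the $h_i$.

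Thus all points of $U$ have a common specialization in $X$. If $U$ contains a closed point $x$ of $X$, then this specialization is $x$, and $U=\Spec\cO_{X,x}$. Every closed point lies in such a set $U$. Since $X$ is quasi-compact, every point specializes to a closed point, and finitely many of these sets cover $X$.
\end{proof}

For example, no right inverse of $\cG$ is defined on both the monoidal schemes and $\Spec\Z$. This also rules out the section on totally global blue schemes that is proposed in \cite[section 14]{L17}.

\section{Concluding remarks}\label{s:concluding}

\subsection{}
Without finiteness assumptions, a geometric scheme need not even embed into a subcanonical one. We give a semiring scheme $X$ with three points such that every morphism from $X$ to a subcanonical blue scheme or semiring scheme is constant.

For a nonzero submonoid $M$ of $(\mathbb R_{\geq0},+)$, let $T_M=M\cup\{\infty\}$ be the semiring with the operations $\min$ and $+$. Its $k$-ideals are upward closed. So $\Spec T_M$ consists of a closed point with stalk $T_M$ and an open point $\eta$, whose stalk is the semifield $(M-M)\cup\{\infty\}$. We identify $\Z[\pi]\subset\mathbb R$ with a polynomial ring. Let $M_0$ and $M_1$ consist of $0$ and the elements of $\N[\pi]$ of even and of odd degree, respectively. Both monoids generate the group $\Z[\pi]$. Let $X$ be obtained by gluing $\Spec T_{M_0}$ and $\Spec T_{M_1}$ along $\eta$.

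Let $f:X\to Y$ be a morphism, and let $\spec C_0$ and $\spec C_1$ be affine neighbourhoods of the images of the closed points. Let $A_i\subset M_i$ be the monoid of finite values of $C_i\to T_{M_i}$. Some neighbourhood of $f(\eta)$ is a principal open subset of both $\spec C_i$. Hence $A_0-\N a_0=A_1-\N a_1$ for certain $a_i\in A_i$. By parity, no element of $A_0$ or $A_1$ has a degree that exceeds those of $a_0$ and $a_1$. Moreover, $A_0$ and $A_1$ generate the same group. If this group were nonzero, its largest degree would be attained in both $A_0$ and $A_1$, which is impossible. So $A_0=A_1=\{0\}$, and $f$ is constant.

\subsection{}
Over a general base, we do not know an intrinsic criterion for a finitely presented blue scheme to have a model if it is neither cancellative nor presented by stalks. The proof of Theorem \ref{t:monodromy} shows that its diagram of stalks must be monodromy-free. We do not claim that this is sufficient.

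\begin{thebibliography}{99}

\bibitem{BJL} M.~Baker, T.~Jin and O.~Lorscheid, \emph{New building blocks for $\mathbb F_1$-geometry: bands and band schemes}, arXiv:2402.09612.

\bibitem{BLMV} S.~Banerjee, O.~Lorscheid, A.~Mart\'inez M\'endez and A.~Vargas, \emph{Toolkit for the algebraic geometer}, arXiv:2603.26500.

\bibitem{GZ} P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory}, Springer, 1967.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem{GKMX} R.~Gualdi, A.~Kuhrs, M.~Mayo Garcia and X.~Xarles, \emph{Scheme theory for commutative semirings}, arXiv:2601.14136.

\bibitem{Hochster} M.~Hochster, \emph{Prime ideal structure in commutative rings}, Trans. Amer. Math. Soc. 142 (1969), 43--60.

\bibitem{L12} O.~Lorscheid, \emph{The geometry of blueprints. Part I: Algebraic background and scheme theory}, Adv. Math. 229 (2012), 1804--1846.

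\bibitem{L17} O.~Lorscheid, \emph{Blue schemes, semiring schemes, and relative schemes after To\"en and Vaqui\'e}, arXiv:1212.3261.

\bibitem{L26} O.~Lorscheid, \emph{Two comparison theorems for semiring schemes}, arXiv:2603.28616.

\bibitem{Marty} F.~Marty, \emph{Relative Zariski open objects}, J. K-Theory 10 (2012), 9--39.

\bibitem{Raynaud} M.~Raynaud, \emph{G\'eom\'etrie analytique rigide d'apr\`es Tate, Kiehl, \dots}, M\'em. Soc. Math. France 39--40 (1974), 319--327.

\bibitem{TV} B.~To\"en and M.~Vaqui\'e, \emph{Au-dessous de $\Spec\Z$}, J. K-Theory 3 (2009), 437--500.

\bibitem{Zelich} I.~Zelich, \emph{The miracle of flatness in algebraic geometry}, Ph.D. thesis, Columbia University, arXiv:2607.17406.

\end{thebibliography}

\end{document}
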